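# Minty solutions of stationary mean-field games: from the variational inequality to the PDE, and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and Gomes proved that stationary monotone mean-field games have solutions in the sense of a variational inequality. We treat non-separable Hamiltonians with degenerate diffusion, congestion and nonlocal coupling. We prove that a solution of the PDE system itself exists, that every finite-energy solution of the variational inequality is such a solution, and that it is unique under strict monotonicity. For first-order games we prove existence without any upper growth condition.

## 1. Introduction and results

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ we consider

$$
\begin{cases}
u-a_{ij}\partial_{ij}u+H(x,Du,m)=h[m],\\
m-\partial_{ij}(a_{ij}m)-\operatorname{div}\big(mD_pH(x,Du,m)\big)=1 .
\end{cases}\tag{1.1}
$$

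### Previous results

Ferreira and Gomes [FG, Theorem 1.1] proved the existence of *weak* (Minty) solutions, in which $H$ is evaluated only on test functions. They identified the flux $mD_pH(x,Du,m)$ only for separable quadratic $H$, and left uniqueness open. The best further results I know of are these.

* For $a=0$ and $h=0$, Ferreira, Gomes and Üçer [FGU] obtain *strong* solutions under two-sided power growth, with congestion exponent $\tau\le1$. Without upper growth bounds they obtain only weak solutions. They do not treat uniqueness.
* Weak–strong uniqueness is proved in [FGV] for $a=0$, and in [FGM] for uniformly elliptic scalar diffusion. Both assume that a sufficiently regular solution with $\inf m>0$ exists.
* For time-dependent first-order games, Gomes and Üçer [GU] show that weak solutions obeying additional bounds solve the system, and they prove uniqueness of $m$. They require power growth, with leading term in $p$ independent of $(t,x,m)$. They note that no such equivalence is available in the stationary theory.
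* In the time-dependent second-order setting, [CGPT] treats degenerate diffusion with separable $H$ of power growth, and [AP] treats congestion with nondegenerate viscosity.

### Assumptions

The matrix field $a$ is Lipschitz, symmetric and nonnegative. For $u\in W^{1,1}$ define the distributions $\mathcal Lu$ and $Su$ by

$$\langle \mathcal Lu,\eta\rangle=-\int\partial_j(a_{ij}\eta)\,\partial_iu,\qquad Su=u-\mathcal Lu .$$

The map $h$ sends finite nonnegative measures to $C^1(\mathbb T^d)$. It is sequentially continuous from the weak-\* topology to the norm, and $\int(h[\mu]-h[\nu])\,d(\mu-\nu)\ge0$.

For $H:\mathbb T^d\times\mathbb R^d\times(0,\infty)\to\mathbb R$, put $\ell=m(D_pH\cdot p-H)$. Conditions on $H$ are meant for a.e. $x$.

**(A1)** $H$ is measurable in $x$, and $H,D_pH$ are continuous in $(p,m)$. There is $w\in L^1$, $w\ge1$, such that $H/w$ and $D_pH$ are bounded when $(p,m)$ ranges over a compact set.

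**(A2)** The Lasry–Lions condition holds: writing $H_i=H(x,p_i,m_i)$, and likewise $D_pH_i$,
$$-(H_1-H_2)(m_1-m_2)+(m_1D_pH_1-m_2D_pH_2)\cdot(p_1-p_2)\ge0 .$$

**(A3)** For each $R>0$ there is $k_R\in L^1$ with $\ell+H\ge R(wm+|p|)-k_R(x)$.

By (A2), $H$ is convex in $p$ and nonincreasing in $m$. At $m=0$ we set $H(x,p,0)=\sup_{m>0}H(x,p,m)$, $mD_pH=0$ and $\ell=0$.

**(A4)** If $H(x,p,0)<\infty$, then $\eta D_pH(x,p+\eta\xi,\eta)\to0$ as $\eta\downarrow0$, for each $\xi\in\mathbb R^d$.

Condition (A4) holds whenever $mD_pH$ has a continuous extension $J_0$ to $m=0$, which the definition of strong solution in [FGU] presupposes. Indeed, letting $\eta\to0$ in $\eta D_pH(q,\eta)\cdot(q-p)\ge\eta(H(q,1)-H(p,0))$ gives $J_0(q)\cdot(q-p)\ge0$ for all $q$. Hence $J_0(p)=0$.

Some results use the following growth condition, which implies (A3) with $w=1$ (Lemma 2.3).

**(G)** There are $\gamma>1$, $\tau\in[0,\gamma]$, $c,C>0$ and an unbounded nondecreasing $g:[1,\infty)\to[1,\infty)$, with $G(m)=mg(m)$ convex, such that
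$$c\,\frac{|p|^\gamma}{m^\tau}-Cg(m)\le H(x,p,m)\le C\,\frac{|p|^\gamma}{m^\tau}-c\,g(m)+C\qquad(m\ge1),$$
and $mH(x,0,m)\le C$ for $0<m\le1$.

Under (G) we write $\hat m=\max\{1,m\}$ and
$$e_0=G(\hat m),\qquad e_1=\hat m^{1-\tau}|p|^\gamma,\qquad \tau_*=\min\{1,\gamma-1\}.$$

### Solutions

Let $\mathcal X=\{(m,u):m\ge0,\ wm\in L^1,\ u\in W^{1,1}\}$ and
$$f(x,m,p;q,\eta)=(m-\eta)H(x,q,\eta)+\eta D_pH(x,q,\eta)\cdot(q-p).$$

A pair $(m,u)\in\mathcal X$ is a **weak solution** if, for all smooth $v$ and smooth $\eta>0$,
$$\int\big[f(x,m,Du;Dv,\eta)+h[\eta](\eta-m)+mSv-v+u\big]-\langle Su,\eta\rangle\ge0. \tag{1.2}$$
This is the variational inequality of [FG], after integration by parts.

A pair $(m,u)\in\mathcal X$ is a **strong solution** if the following hold.

* **(S1)** $Su$ is a finite measure with nonpositive singular part. Moreover $(Su)^{ac}+H(x,Du,m)\le h[m]$ a.e., with equality a.e. on $\{m>0\}$.
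* **(S2)** $J=mD_pH(x,Du,m)$ is integrable, and
$$\int (mSv+J\cdot Dv)=\int v\qquad\text{for all } v\in C^\infty. \tag{1.3}$$
* **(S3)** $\ell(x,Du,m)\in L^1$ and $\int(\ell(x,Du,m)+mh[m])\le\int u$.

For $a=0$ and $h=0$, (S1)–(S2) is the definition in [FGU].

### New results

**Theorem 1.** *Assume (A1) with $w=1$, (A2), (A4), and one of the following.*

* **(I)** *(G) holds, and either $a$ is constant or $m^{\tau/(\gamma-1)}\le Cg(m)$ for $m\ge1$. Set $e=e_0$ if $\tau<\tau_*$, and $e=e_0+e_1$ otherwise.*
* **(II)** *(A3) holds, $a$ is constant, and $H=H_0(p,m)-V(x)$ with $V\in L^\infty$. Set $e=m$.*

*Then:*

1. *A strong solution exists, and every strong solution satisfies (S3) with equality.*
2. *A pair $(m,u)\in\mathcal X$ is a strong solution if and only if it is a weak solution with $e(m,Du)\in L^1$.*
3. *If (A2) is strict whenever $m_1\ne m_2$, there is exactly one such pair. In particular, $u$ is unique also on $\{m=0\}$.*

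**Theorem 2.** *If $a=0$, then (A1)–(A4) alone imply that a strong solution exists.*

**Theorem 3.** *Assume (A1) with $w=1$, (A2), (A4), and (G) with $\tau\le1$ and $g(2m)\le Cg(m)$. Then there is a weak solution that satisfies (S2), equality in (S3), $H(x,Du,m)\in L^1$, and $Su+H(x,Du,m)\le h[m]$ in distributions.*

Section 8 shows that the term $e_1$ cannot be omitted from Theorem 1 when $\gamma=2$ and $\tau=\tau_*$.

### Comparison and scope

**The models of [FG].** These have $a=\sigma(x)I$ with $\sigma\ge0$, local coupling $m^\beta$ or $\log m$, and a nonlocal term as above. The kinetic part is $b(x)(1+|p|^2)^{\gamma/2}$, or $b(x)|p|^2/(2m^\tau)$ with $\tau<1$. The solutions built in [FG] have $e_0\in L^1$, by their Proposition 4.2 and convexity of $G$. By Theorem 1 they are strong and unique. The one exception is nonconstant $\sigma$ with $\tau>\beta$ (read $\beta=0$ for the logarithm), and there Theorem 3 applies.

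**The classes of [FGU].** Case (I) contains both classes for which [FGU] obtains strong solutions, for bounded potentials. (In their notation $\gamma=\alpha(1+\tau/\beta)$ with $\alpha>1$, and $g=m^\beta$.) It adds arbitrary degenerate diffusion, the equivalence of the two notions, and uniqueness.

Their minimal-growth class satisfies (A1)–(A3) with $w=1+|V|$, because $\ell\ge-mH(x,0,m)$. Theorem 2 therefore upgrades their weak existence theorem to strong existence whenever their notion of strong solution is defined.

**Strong congestion and non-power growth.** For constant $a$, Theorem 1 covers $b(x)|p|^\gamma m^{-\tau}-g_0(m)$ in Lions's whole monotonicity range $0\le\tau\le4(\gamma-1)/\gamma$, except $\gamma=\tau=2$. Here $b$ is measurable and lies between positive constants, and $g_0$ may be $\log m$, $m^\beta$ or $e^m$. Case (II) covers, for example, $e^{|p|^2}-\log m-V(x)$, with uniqueness among all weak solutions in $L^1\times W^{1,1}$.

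**Limitations.** The abstract hypotheses of [FG] formally allow nonlinear dependence on $D^2u$ and non-additive dependence on $h[m]$. Their model Hamiltonians have neither, and I do not treat these cases. I do not prove uniqueness in Theorems 2 and 3.

**Method.** We show that (1.2) forces an integral inequality for a Fitzpatrick function [F] (Section 3). We then prove the reverse inequality by mollifying both equations (Section 5). The use of such functions for monotone PDEs goes back to Brezis–Ekeland, Ghoussoub and Visintin. We also adapt the lamination argument of scalar relaxation theory, the DiPerna–Lions commutator (compare [CGPT, FGM]), the truncation method of Boccardo–Murat, and the use of the maximum of two subsolutions (compare [CGPT, GU]).

## 2. Pointwise facts

Write $z=(m,p,s,J)\in\mathcal Z=[0,\infty)\times\mathbb R^d\times\mathbb R\times\mathbb R^d$, and set
$$\pi(z)=ms+J\cdot p,\qquad F_x(z)=\sup_{q\in\mathbb R^d,\ \eta>0}\{J\cdot q+s\eta-f(x,m,p;q,\eta)\}.$$
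The function $F_x$ is convex, lower semicontinuous and nondecreasing in $s$. The supremum may be taken over a countable dense set. For $(q,\eta)$ in a compact set,
$$|f|\le CY,\qquad Y:=w(1+m)+|p|. \tag{2.1}$$

**Lemma 2.1.** *Assume (A1), (A2), (A4). Then $F_x\ge\pi$. Equality holds exactly when*
$$J=mD_pH(x,p,m),\qquad s+H(x,p,m)\le0,\qquad s+H(x,p,m)=0\ \text{ if }m>0. \tag{2.2}$$
*In that case $\pi(z)=\ell(x,p,m)$.*

*Proof.* Suppressing $x$, we have
$$\pi(z)-F_x(z)=\inf_{q,\eta}\big\{(m-\eta)(s+H(q,\eta))+(J-\eta D_pH(q,\eta))\cdot(p-q)\big\}.$$

Let $m>0$. The bracket vanishes at $(q,\eta)=(p,m)$, and under (2.2) it is nonnegative by (A2). Conversely, suppose it is always nonnegative. Take $(q,\eta)=(p,m)+t(\xi,r)$, divide by $t$, and let $t\downarrow0$. Since $(\xi,r)$ is arbitrary, (2.2) follows.

Let $m=0$. For $q=p$ and $\eta\le1$, the bracket is at most $-\eta(s+H(p,1))$, so the infimum is at most $0$. Under (2.2), convexity bounds the bracket below by $-\eta(s+H(p,\eta))\ge0$.

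Conversely, suppose the bracket is always nonnegative. Taking $q=p$ gives $s+H(p,0)\le0$. Taking $q=p+\eta\xi$, dividing by $\eta$ and using (A4) gives $J\cdot\xi\le-s-H(p,1)$ for all $\xi$. Hence $J=0$. ∎

Call $(m,u,J,\theta)\in\mathcal X\times L^1\times L^\infty$ a **relaxed solution** if (1.3) holds, $Su$ is a finite measure with nonpositive singular part, and
$$\int\big(F_x(z)+m\theta\big)\le\int u,\qquad z=(m,Du,s,J),\quad s=(Su)^{ac}-\theta. \tag{2.3}$$
By (2.1), $F_x(z)$ has an integrable lower bound, so (2.3) makes it integrable.

**Lemma 2.2.** *Relaxed solutions with $\theta=h[m]$ are weak solutions. Strong solutions are exactly the relaxed solutions with $\theta=h[m]$ and $F_x(z)=\pi(z)$ a.e.*

*Proof.* In (2.3), bound $F_x(z)$ below by the choice $(q,\eta)=(Dv(x),\eta(x))$. Then use (1.3), the inequality $\int(s+\theta)\eta\ge\langle Su,\eta\rangle$, and monotonicity of $h$. This gives (1.2). The second claim is Lemma 2.1. ∎

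**Lemma 2.3.** *Under (A2) and (G), $e_0+e_1\le C(\ell+H+C)$ for all $m\ge0$, and (A3) holds with $w=1$.*

*Proof.* Let $m\ge1$ and $0<t<1$. Convexity and (G) give
$$(1-t)\ell\ge m\big(tH(p,m)-H(tp,m)\big)\ge(ct-Ct^\gamma)e_1+(c-Ct)e_0-Cm .$$
Fix $t$ small, and use $H\ge-Cg(m)$ and $m+g(m)=o(G(m))$.

For $m\le1$ we have $\ell\ge-C$ and $H(p,m)\ge H(p,1)\ge c|p|^\gamma-C$.

Finally, $|p|\le\delta e_1+C_\delta\hat m$ since $\tau\le\gamma$, and $\hat m\le\delta e_0+C_\delta$. This gives (A3). ∎

## 3. Every weak solution is a relaxed solution

**Proposition 3.1.** *Assume (A1), and let $(m,u)$ be a weak solution. There are $J,\theta$ such that $(m,u,J,\theta)$ is a relaxed solution, and such that (2.3) is strict unless $\theta=h[m]$.*

*Proof.* Abbreviate $f(q,\eta)=f(x,m(x),Du(x);q,\eta)$.

**Step 1: freezing the nonlocal term.** Let $\|\cdot\|_*$ be the norm dual to $C^1$, and let
$$\varpi(r)=\sup\{\|h[\eta]-h[m]\|_{C^1}:\eta\ge0,\ \|\eta-m\|_*\le r\}.$$
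By weak-\* compactness and continuity of $h$, $\varpi$ is finite and $\varpi(0+)=0$. So $\omega(r)=\int_0^{2r}\varpi$ is convex and nondecreasing, with $\omega(r)\ge r\varpi(r)$ and $\omega(r)=o(r)$ as $r\to0$.

For $(\phi,\mu)\in C(\mathbb T^d;\mathbb R^d)\times L^1$ define
$$I(v,q,\eta)=\int\big[f(q,\eta)+h[m](\eta-m)+mSv-v+u\big]-\langle Su,\eta\rangle,$$
$$\Theta(\phi,\mu)=\inf_{v,\eta\in C^\infty,\ \eta>0}\big\{I(v,Dv+\phi,\eta)+\omega(\|\eta-m+\mu\|_*)\big\}.$$
By (1.2), $\Theta(0,0)\ge0$. The choice $v=0$, $\eta=1$ shows that $\Theta$ is bounded above on bounded sets.

**Step 2: $\Theta$ is midpoint convex.** Take $(v_i,\eta_i,\phi_i,\mu_i)$ for $i=1,2$, and put $q_i=Dv_i+\phi_i$. Denote midpoints by the same letters without index. Let $\xi=(q_1-q_2)/2$ and $\eta'=(\eta_1-\eta_2)/2$.

There are smooth $\psi_k,\chi_k$ with
$$|\chi_k|\le1,\qquad |\chi_k|\to1\text{ in measure},\qquad \chi_k\overset{*}{\rightharpoonup}0,\qquad D\psi_k-\chi_k\xi\to0\text{ uniformly}.$$
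To construct them, partition the torus into small cubes $Q$. Choose nonzero vectors $\xi_Q$ close to $\xi$ on $Q$, and cutoffs $\zeta_Q\in C_c^\infty(Q;[0,1])$ equal to $1$ on most of $Q$. Choose a smooth periodic $b$ with $|b'|\le1$, and $|b'|=1$ on most of a period. For large $j$ take
$$\psi=\sum_Q j^{-1}\zeta_Q\,b(j\xi_Q\cdot x),\qquad \chi=\sum_Q\zeta_Q\,b'(j\xi_Q\cdot x),$$
and pass to a diagonal sequence.

Use the two competitors $(v\pm\psi_k,\ \eta\pm\chi_k\eta')$ in $\Theta(\phi,\mu)$, and average the two values. The perturbations cancel exactly in all affine terms. By (2.1) and dominated convergence,
$$\int\sum_\pm f(q\pm D\psi_k,\eta\pm\chi_k\eta')\ \longrightarrow\ \int\big(f(q_1,\eta_1)+f(q_2,\eta_2)\big).$$
Also $\|\chi_k\eta'\|_*\to0$, and $\omega(\|\cdot\|_*)$ is convex. Midpoint convexity follows.

**Step 3: multipliers.** Since $0\le2\Theta(0)\le\Theta(y)+\Theta(-y)$, the function $\Theta$ is finite. Being midpoint convex and locally bounded above, it is convex and continuous. A subgradient at $0$ gives a vector measure $J$ and $\vartheta\in L^\infty$ with
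$$\Theta(\phi,\mu)\ge\int\phi\cdot dJ+\int\vartheta\mu .$$

Take $\phi=q-Dv$ and $\mu=\nu-(\eta-m)$, with $q$ continuous and $\nu\in L^1$ arbitrary. The resulting inequality is affine in $v$, so its linear part vanishes. This is (1.3). With $\theta=h[m]+\vartheta$, what remains is
$$\int q\cdot dJ+\langle Su-\theta,\eta\rangle-\int f(q,\eta)\le\int(u-m\theta)-\Lambda, \tag{3.1}$$
where $\Lambda=\sup_\nu\{\int\vartheta\nu-\omega(\|\nu\|_*)\}\ge0$. Since $\omega(r)=o(r)$, we have $\Lambda>0$ unless $\vartheta=0$.

**Step 4: localization.** By (3.1), $\langle Su,\eta\rangle$ is bounded above for $1\le\eta\le3$, so $Su$ is a finite measure. Approximating a.e. with respect to $dx+|J|+|Su|$, we extend (3.1) to Borel $(q,\eta)$ with values in a compact subset of $\mathbb R^d\times(0,\infty)$.

Vary $q$ and $\eta$ on a Lebesgue null set carrying the singular parts. This shows that $J\in L^1$ and that the singular part of $Su$ is nonpositive. Letting $\eta\to0$ on that set removes the singular part from (3.1).

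Finally, enumerate a dense set of points $(q,\eta)$. At each $x$, choose the best of the first $k$ points. Monotone convergence gives $\int F_x(z)\le\int(u-m\theta)-\Lambda$. ∎

## 4. Existence of relaxed solutions

We use Komlós's theorem [K]: a bounded sequence in $L^1$ has a subsequence such that the Cesàro means of all its subsequences converge a.e. to one integrable function. We use Fatou's lemma for sequences with equi-integrable negative parts.

**Proposition 4.1.** *Under (A1)–(A4) there is a relaxed solution with $\theta=h[m]$.*

*Proof.* **Approximation.** Let $C_h$ bound $\|h[\mu]\|_\infty$ over probability measures. For $n\ge2$ choose $M_n\ge n$. Under (G), require also that $-H(x,q,M_n)\ge2n+C_h$ for $|q|\le n$.

In the Hilbert space $L^2(w\,dx)\times\{u\in H^1:\mathcal Lu\in L^2\}$, consider the closed bounded convex set
$$\mathcal C_n=\{(m,u):\ 1/n\le m\le M_n,\quad |u|,\,|Du|,\,|\mathcal Lu|\le n\}.$$
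On $\mathcal C_n$ define
$$\langle A(m,u),(\eta,v)\rangle=\int\Big[\big(h[m/\|m\|_1]-H-Su\big)\eta+mD_pH\cdot Dv+mSv-v\Big],$$
with $H$ and $D_pH$ evaluated at $(x,Du,m)$.

Without the $h$ term, $A$ is bounded, continuous and monotone. The $h$ term is weak-to-strong continuous. So $A$ is pseudomonotone. Variational inequalities for such operators on closed bounded convex sets are solvable [L, Ch. 2, Théorème 8.1]. Thus there is $(m_n,u_n)\in\mathcal C_n$ with
$$\langle A(m_n,u_n),(m_n-\eta,u_n-v)\rangle\le0\qquad\text{for all }(\eta,v)\in\mathcal C_n. \tag{4.1}$$

Put $p_n=Du_n$, $s_n=-H(x,p_n,m_n)$, $J_n=m_nD_pH(x,p_n,m_n)$ and $\theta_n=h[m_n/\|m_n\|_1]$. Let $z_n=(m_n,p_n,s_n,J_n)$ and $\ell_n=\pi(z_n)=F_x(z_n)$. Then (4.1) reads
$$\int(\ell_n+m_n\theta_n-u_n)\le\int(s_n+\theta_n-Su_n)\eta+\int(m_nSv+J_n\cdot Dv-v). \tag{4.2}$$

**Estimates.** Let $E_n=\ell_n-s_n$ and $Y_n=w(1+m_n)+|p_n|$. Take $\eta=1$ and $v=0$. Since $|\int\mathcal Lu_n|\le C\int|p_n|$, we get $\int E_n\le C\int Y_n$. By (A3), $E_n$ is bounded in $L^1$ and $Y_n$ is equi-integrable.

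By (2.1), $J_n\cdot q+\eta s_n\le\ell_n+C_{R,\eta}Y_n$ for $|q|\le R$. The choices $\eta=\frac12,\ R+1,\ 1,\ \frac1R$ give
$$-\tfrac12s_n\le E_n+CY_n,\qquad Rs_n\le E_n+C_RY_n,$$
$$R|J_n|\le E_n+C_RY_n,\qquad \ell_n\ge s_n/R-C_RY_n .$$
Hence $s_n$ and $\ell_n$ are bounded in $L^1$, and $s_n^+$, $J_n$, $\ell_n^-$ are equi-integrable. Taking $v=0$ and $\eta=\frac12,\,2$ in (4.2) bounds $\int u_n$.

**Limit.** Pass to a subsequence with $(m_n,p_n,J_n)\rightharpoonup(m,Du,J)$ in $L^1$, $\theta_n\to\theta$ uniformly, and
$$\sum_n\|u_n-u\|_1^{1/2}<\infty. \tag{4.3}$$
By Komlós's theorem, we may assume that the Cesàro means of $z_n$ and $\ell_n$ converge a.e. to integrable limits $\bar z=(m,Du,\bar s,J)$ and $\bar\ell$. Fatou's lemma gives $wm\in L^1$.

Averaging (4.2) and applying Fatou's lemma gives, for smooth $v$ and $\eta>0$,
$$\int(\bar\ell+m\theta-u)\le\langle\bar s+\theta-Su,\eta\rangle+\int(mSv+J\cdot Dv-v).$$
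Scaling $v$ yields (1.3). In particular $\int m=1$, so $\theta=h[m]$. Scaling $\eta$ yields
$$Su\le\bar s+\theta,\qquad \int(\bar\ell+m\theta)\le\int u. \tag{4.4}$$

Thus $Su$ is a measure with nonpositive singular part, and $s:=(Su)^{ac}-\theta\le\bar s$. With $z=(m,Du,s,J)$, the properties of $F_x$ give
$$F_x(z)\le F_x(\bar z)\le\bar\ell. \tag{4.5}$$
This proves (2.3). ∎

## 5. The reverse inequality

Let $\varphi_\varepsilon=\rho_\varepsilon*\varphi$, where $\rho_\varepsilon(y)=c_d\,\varepsilon(\varepsilon^2+|y|^2)^{-(d+1)/2}$ is the Poisson kernel. It satisfies $\rho_\varepsilon*\rho_\varepsilon=\rho_{2\varepsilon}$ and $|y||D\rho_\varepsilon(y)|\le(d+1)\rho_\varepsilon(y)$.

For $u\in W^{1,1}$ we have $S(u_{2\varepsilon})=(Su)_{2\varepsilon}+R_\varepsilon$, where
$$R_\varepsilon(x)=\int_{\mathbb R^d}\partial_{y_j}\big[(a_{ij}(x)-a_{ij}(y))\rho_{2\varepsilon}(x-y)\big]\,\partial_iu(y)\,dy .$$
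The kernel has integral zero and is bounded by $C_a\rho_{2\varepsilon}(x-y)$, with $C_a=C(d)\operatorname{Lip}(a)$. Therefore
$$|R_\varepsilon|\le C_a|Du|_{2\varepsilon},\qquad R_\varepsilon\to0\ \text{ in }L^1. \tag{5.1}$$

**Lemma 5.1.** *Under the hypotheses of Theorem 1 there is a convex, lower semicontinuous $\mathcal K:\mathcal Z\to[0,\infty]$, independent of $x$ and nondecreasing in $s$, such that*
$$\mathcal K(z)\le C\big(F_x(z)^++|s|+e(m,p)\big), \tag{5.2}$$
*and, for every integrable $\mathcal Z$-valued random variable $z$,*
$$\pi(\mathbb Ez)+C_a\,\mathbb Em\;\mathbb E|p|\le\mathbb E\,\mathcal K(z). \tag{5.3}$$

*Proof.* In case (II), $C_a=0$. Let $F^0$ be the Fitzpatrick function of $H_0$, so that $F_x(z)=F^0(m,p,s-V(x),J)+mV(x)$. Take
$$\mathcal K(z)=\big(F^0(m,p,s-\|V\|_\infty,J)+m\|V\|_\infty\big)^+ .$$
Then (5.2) holds and $\mathcal K\ge\pi$. Jensen's inequality gives (5.3).

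In case (I), let $\gamma'=\gamma/(\gamma-1)$. For $\eta\ge1$ put $N=m+\eta$ and
$$P_\eta=\frac{\eta^{\gamma-\tau}|p|^\gamma}{N^{\gamma-1}},\qquad Q_\eta=\Big(\frac{\eta^\tau}{N}\Big)^{\gamma'-1}|J|^{\gamma'},\qquad B_\eta=F_x(z)^++|s|+e+G(\eta).$$
Then $P_\eta^{1/\gamma}Q_\eta^{1/\gamma'}=\frac\eta N|p||J|$ and $Ng(\eta)\le e_0+2G(\eta)\le2B_\eta$. Also, $B_\eta\ge1$ is nondecreasing in $\eta$. In Steps 1 and 2 we may assume $F_x(z)<\infty$.

**Step 1: two estimates.** We claim that
$$P_\eta\le C(\eta s^-+B_\eta+Q_\eta), \tag{5.4}$$
$$Q_\eta+\eta s^+\le C(\eta s^-+B_\eta+P_\eta). \tag{5.5}$$

For (5.4), take $q=tp$ with $t=\eta/(2N)$ in the definition of $F_x$. Convexity gives $D_pH(q,\eta)\cdot q\ge H(q,\eta)-H(0,\eta)$. Hence
$$-f\ge(2N-m)H(q,\eta)-(2N-\eta)H(0,\eta)\ge c\,2^{-\gamma}P_\eta-CNg(\eta).$$
Young's inequality applied to $J\cdot q$ gives (5.4).

For (5.5), put $r=(\eta^\tau g(\eta))^{1/\gamma}$. By (G), $|H(q,\eta)|\le C\eta^{-\tau}(|q|+r)^\gamma$. By convexity, $|D_pH(q,\eta)|\le C\eta^{-\tau}(|q|+r)^{\gamma-1}$. Young's inequality then gives
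$$f\le C\big(N\eta^{-\tau}|q|^\gamma+Ng(\eta)+P_\eta\big).$$
Maximizing over $q$ in the definition of $F_x$ gives (5.5).

**Step 2: gaining a small constant.** We claim that, for each $\delta>0$ and all $\eta\ge1$,
$$Q_\eta\le\delta\eta s^-+C_\delta B_\eta\ \text{ if }\tau<\tau_*,\qquad P_\eta\le\delta\eta s^-+C_\delta B_\eta\ \text{ if }\tau\ge\tau_*. \tag{5.6}$$

Let $0<\kappa<1$ and $\kappa\eta\ge1$, and put $\nu=(m+\kappa\eta)/(m+\eta)\in[\kappa,1]$. Then $P_{\kappa\eta}=\kappa^{\gamma-\tau}\nu^{1-\gamma}P_\eta$ and $Q_{\kappa\eta}=(\kappa^\tau/\nu)^{\gamma'-1}Q_\eta$. So (5.5) at $\kappa\eta$ gives
$$Q_\eta\le C(\nu\kappa^{-\tau})^{\gamma'-1}(\kappa\eta s^-+B_\eta)+C\kappa^{\gamma-\tau\gamma'}\nu^{\gamma'-\gamma}P_\eta. \tag{5.7}$$

*Suppose $\tau<\tau_*$.* In (5.7), the coefficient of $\eta s^-$ is at most $C\kappa^{1-\tau/(\gamma-1)}$, and that of $P_\eta$ is at most $C\kappa^{\gamma'(\tau_*-\tau)}$. Both tend to $0$ with $\kappa$. Inserting (5.4) and absorbing $Q_\eta$ proves (5.6) for $\eta\ge1/\kappa$. For $\eta<1/\kappa$ we have $Q_\eta\le C_\kappa Q_{1/\kappa}\le C_\delta B_\eta$.

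*Suppose $\tau\ge\tau_*$.* Now $e_1\le B_\eta$. For $\eta\le\hat m$ we have $P_\eta\le e_1$, because $\tau\le\gamma$ and $N\ge\hat m$. For all $\eta$ we have $P_\eta\le\eta^{1-\tau}|p|^\gamma$. If $\tau\ge1$, these give $P_\eta\le e_1$ for all $\eta$. If $\tau<1$, they give $P_\eta\le\kappa^{-2}e_1$ for $\eta\le\kappa^{-2}\hat m$.

It remains to treat $0<\tau<1$ and $\eta>\kappa^{-2}\hat m$. Apply (5.7) at $\eta'=\kappa\eta$. There $\nu\in[\kappa,2\kappa]$, so
$$Q_{\eta'}\le C(\eta's^-+B_\eta)+C\kappa^{\gamma'(1-\tau)}P_{\eta'} .$$
For small $\kappa$, (5.4) gives $P_{\eta'}\le C(\kappa\eta s^-+B_\eta)$, with $C$ independent of $\kappa$. Since $\eta'\ge m$,
$$P_\eta\le C\kappa^{\tau-1}P_{\eta'}\le C\kappa^\tau\eta s^-+C_\kappa B_\eta .$$
This proves (5.6).

**Step 3: definition of $\mathcal K$.** By (5.4)–(5.6), $P_\eta+Q_\eta\le C(\eta s^-+B_\eta)$ and $\eta s^+\le CB_\eta$. Choose $\lambda>0$ small if $\tau<\tau_*$, and large otherwise. Then choose $\delta$ small in (5.6). We obtain
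$$W_\eta:=\eta s+3\lambda P_\eta+2\lambda^{1-\gamma'}Q_\eta\le C_1B_\eta\qquad(\eta\ge1).$$
Define
$$\mathcal K(z)=\Big(\sup_{\eta\ge1}\{W_\eta+s^--C_1G(\eta)\}+C_2G(\hat m)\Big)^+ .$$
Then (5.2) holds. Moreover, $\mathcal K$ is a convex, lower semicontinuous function of the four scalars $(m,|p|,s,|J|)$, and is nondecreasing in the last three.

Take $\eta=\hat m$, so that $N\le2\eta$. Then
$$ms\le\eta s+s^-,\qquad |J||p|\le2\lambda P_\eta+2\lambda^{1-\gamma'}Q_\eta,$$
$$C_am|p|\le\lambda P_\eta+C\,C_a^{\gamma'}\hat m^{1+\tau/(\gamma-1)} .$$
By (I), the last term is at most $CG(\hat m)$. So $\mathcal K\ge ms+|J||p|+C_am|p|$ if $C_2$ is large. Jensen's inequality in the four scalars gives (5.3). ∎

**Proposition 5.2.** *Assume the hypotheses of Theorem 1. Let $(m,u)\in\mathcal X$, $J,s\in L^1$ and $\theta\in L^\infty$ satisfy (1.3) and $Su\le s+\theta$. Put $z=(m,Du,s,J)$, and suppose $\mathcal K(z)\in L^1$. Then $\pi(z)\in L^1$ and*
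$$\int u\le\int\big(\pi(z)+m\theta\big).$$

*Proof.* Write $p=Du$ and take $v=u_{2\varepsilon}$ in (1.3). Moving one convolution onto $(m,J)$ gives
$$\int u+\int m\big(C_a|p|_{2\varepsilon}-R_\varepsilon\big)\le\int\big(\pi(z_\varepsilon)+C_am_\varepsilon|p|_\varepsilon\big)+\int m\theta_{2\varepsilon}.$$
The second integrand on the left is nonnegative by (5.1). By (5.3), the first integrand on the right is at most $(\mathcal K(z))_\varepsilon$, which converges in $L^1$.

Apply Fatou's lemma on both sides, along a sequence $\varepsilon\to0$ on which everything converges a.e. We get
$$\int u+\int C_am|p|\le\int\big(\pi(z)+C_am|p|\big)+\int m\theta<\infty .$$
Hence $C_am|p|$ and $\pi(z)$ are integrable, and the claim follows by cancellation. ∎

## 6. Proof of Theorem 1

For a relaxed solution with $\mathcal K(z)\in L^1$, Proposition 5.2, Lemma 2.1 and (2.3) give
$$\int u\le\int(\pi(z)+m\theta)\le\int(F_x(z)+m\theta)\le\int u. \tag{6.1}$$
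So equality holds throughout, and $F_x(z)=\pi(z)$ a.e.

**Existence.** In Section 4, $\mathcal K(z_n)$ is bounded in $L^1$ by (5.2), using Lemma 2.3 in case (I). Convexity, lower semicontinuity and Fatou's lemma give $\mathcal K(z)\le\mathcal K(\bar z)\in L^1$. By (6.1) and Lemma 2.2, $(m,u)$ is a strong solution.

**Equivalence.** Let $(m,u)$ be a weak solution with $e\in L^1$, and take $J,\theta$ from Proposition 3.1. By (5.2), $\mathcal K(z)\in L^1$. Equality in (6.1) forces $\theta=h[m]$, so $(m,u)$ is strong.

Conversely, a strong solution is weak by Lemma 2.2. It has $e\in L^1$: this is trivial in case (II), and follows from Lemma 2.3 and $H\le-s$ in case (I). Hence $\mathcal K(z)\in L^1$, and (6.1) gives equality in (S3).

**Uniqueness of $m$.** Take two strong solutions, with associated $z_i$ and $\theta_i=h[m_i]$. Mark midpoints by $\circ$. By convexity, Proposition 5.2 applies to $z^\circ$. We have
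$$\pi(z^\circ)\le F_x(z^\circ)\le\tfrac12\big(\pi(z_1)+\pi(z_2)\big), \tag{6.2}$$
and monotonicity of $h$ gives $\int m^\circ\theta^\circ\le\frac12\int(m_1\theta_1+m_2\theta_2)$. Proposition 5.2 and (S3) therefore force equality in (6.2) a.e.

So $z^\circ$ satisfies (2.2), and $\pi(z_1-z_2)=0$ because $\pi$ is a quadratic form. At a point where $m_1>m_2$, the points $z_1$ and $z^\circ$ would satisfy (2.2) with distinct positive densities and $\pi(z_1-z^\circ)=0$. This contradicts strictness in (A2). By symmetry, $m_1=m_2=:m$, and so $\theta_1=\theta_2=:\theta$.

**Uniqueness of $u$.** Where $m>0$, the identity $\pi(z_1-z_2)=0$ says
$$\big(D_pH(x,p_1,m)-D_pH(x,p_2,m)\big)\cdot(p_1-p_2)=0 .$$
So the convex $C^1$ function $H(x,\cdot,m)$ has the same tangent plane at $p_1$ and $p_2$. Thus $J_1=J_2$ and $\pi(z_1)=\pi(z_2)$. Where $m=0$, these quantities all vanish.

Let $U=\max\{u_1,u_2\}$ and $\chi=1_{\{u_1>u_2\}}+\frac121_{\{u_1=u_2\}}$. We claim that
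$$SU\le\chi s_1+(1-\chi)s_2+\theta. \tag{6.3}$$
Put $\Phi_\delta(y_1,y_2)=\frac12\big(y_1+y_2+\sqrt{(y_1-y_2)^2+\delta}\big)$ and $y_i=(u_i)_{2\varepsilon}$. Since $a\ge0$ and $\Phi_\delta$ is convex and nondecreasing,
$$-\mathcal L\,\Phi_\delta(y_1,y_2)\le\sum_i\partial_i\Phi_\delta(y_1,y_2)\big((s_i+\theta-u_i)_{2\varepsilon}+R_{i,\varepsilon}\big).$$
Let $\varepsilon\to0$ using (5.1), and then let $\delta\to0$. This gives (6.3).

Now apply Proposition 5.2 to $U$ and $\chi z_1+(1-\chi)z_2$, whose gradient component is $DU$. It yields
$$\int U\le\int\big(\pi(z_1)+m\theta\big)=\int u_1 .$$
So $u_2\le u_1$ a.e., and by symmetry $u_1=u_2$. ∎

## 7. Proofs of Theorems 2 and 3

We use the sequence and limits from Section 4.

**Proof of Theorem 2.** Here $Su=u$ and $s=u-\theta$. Fix a Lipschitz function $v$ and a constant $\mu>0$. Put
$$E=\{u=v\},\qquad \delta_n=\|u_n-u\|_1^{1/2}+1/n,\qquad \chi_n=1_{\{|u_n-v|<\delta_n\}} .$$
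By (4.3), $|u_n-u|/\delta_n\to0$ a.e. So for a.e. $x$ we have $\chi_n(x)=1_E(x)$ for all large $n$.

Let $T_n$ be $u_n-v$ truncated at $\pm\delta_n$. The function $u_n-T_n$ lies between $u_n$ and $v$, and its gradient is $Du_n$ or $Dv$ a.e. Hence $(m_n-\chi_n(m_n-\mu),\ u_n-T_n)\in\mathcal C_n$ for large $n$. Inserting this pair in (4.1) gives
$$\int\chi_n(\ell_n-\mu s_n)\le\int\chi_n\big[(u_n-\theta_n)(m_n-\mu)+J_n\cdot Dv\big]+C\delta_n .$$

The functions $\chi_n(u_n-\theta_n)$ and $\chi_nDv$ converge boundedly a.e., while $m_n$ and $J_n$ converge weakly in $L^1$. Since $Dv=Du$ a.e. on $E$, the right side tends to $\int_E(\pi(z)-\mu s)$.

On the left the negative parts are equi-integrable. Taking Cesàro means and using Fatou's lemma gives
$$\int_E(\bar\ell-\mu\bar s)\le\int_E(\pi(z)-\mu s).$$
Let $\mu\to0$. Since $\pi(z)\le F_x(z)\le\bar\ell$, we obtain $F_x(z)=\pi(z)$ a.e. on $E$.

A $W^{1,1}$ function agrees with a Lipschitz function outside a set of arbitrarily small measure [EG, §6.6]. Hence $F_x(z)=\pi(z)$ a.e. on $\mathbb T^d$, and Lemma 2.2 concludes the proof. ∎

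**Proof of Theorem 3.** The pair $(m,u)$ is a weak solution by Lemma 2.2.

We have $Su_n\le s_n+\theta_n$ a.e. Where $m_n<M_n$, this follows from (4.1) with $v=u_n$. Elsewhere it follows from the choice of $M_n$. By (5.1) and dominated convergence, $u_n$ is admissible in (1.3). Therefore
$$\int u_n\le\int(ms_n+J\cdot p_n+m\theta_n). \tag{7.1}$$

We show that $(ms_n+J\cdot p_n)^+$ is equi-integrable. Since $0\le\tau\le1$, the function
$$\Psi(m,J)=|J|^{\gamma'}(1+m)^{-(1-\tau)(\gamma'-1)}$$
is convex. Estimate (5.5) did not use the condition on $a$ in (I). Apply it to $z_n$ with $\eta=\hat m_n$. By (G), $\hat m_ns_n^-\le|s_n|+C(e_0+e_1)(m_n,p_n)$, and Lemma 2.3 bounds this in $L^1$. So $\Psi(m_n,J_n)$ is bounded in $L^1$, and hence $\Psi(m,J)\in L^1$.

For $0<\delta\le c$ we have
$$s_n\le-c\,\hat m_n^{-\tau}|p_n|^\gamma+Cg(\hat m_n),\qquad J\cdot p_n\le\delta\hat m^{1-\tau}|p_n|^\gamma+C_\delta\Psi(m,J),$$
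$$\hat m^{1-\tau}\le\hat m_n^{1-\tau}+m\,\hat m_n^{-\tau},\qquad mg(\hat m_n)\le\delta G(\hat m_n)+C_\delta G(\hat m).$$
The last inequality uses the doubling condition when $m>\delta\hat m_n$. Together they give
$$ms_n+J\cdot p_n\le C\delta\,(e_0+e_1)(m_n,p_n)+C_\delta\big(\Psi(m,J)+G(\hat m)\big).$$
Since $G(\hat m)\in L^1$ by convexity, equi-integrability follows.

Cesàro means and Fatou's lemma in (7.1) give $\int u\le\int(\pi(\bar z)+m\theta)$. By (4.4) and (4.5), equality holds and $F_x(\bar z)=\pi(\bar z)$ a.e. Lemma 2.1 now gives (S2), equality in (S3), and $H(x,Du,m)=-\bar s$ on $\{m>0\}$. On $\{m=0\}$ it gives $H(x,Du,1)\le H(x,Du,0)\le-\bar s$. The remaining claims follow from (4.4). ∎

## 8. The energy condition is needed

**Proposition 8.1.** *Let $d=2$, $a=0$ and $h=0$. There is a measurable $b:\mathbb T^2\to[\frac12,2]$ such that, for*
$$H=\frac{b(x)|p|^2}{2m}-m+1,$$
*there are infinitely many weak solutions with $\frac12\le m\le\frac32$ and $u$ bounded.*

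This $H$ satisfies all hypotheses of Theorem 1, including strict monotonicity, with $\gamma=2$ and $\tau=\tau_*=1$. Its unique strong solution is $(m,u)=(1,0)$.

*Proof.* By [AFS], on a planar disc there are a measurable $b$ with values in $\{\frac12,2\}$ and a bounded $y\in W^{1,q}\setminus H^1_{loc}$, for some $q>1$, such that $\operatorname{div}(bDy)=0$ in distributions. Place the disc in $\mathbb T^2$, extend $b$ by $1$, and choose a cutoff $\zeta$ in the disc with $\zeta y\notin H^1$. Then
$$\zeta y-\operatorname{div}(bD(\zeta y))=\zeta y-bDy\cdot D\zeta-\operatorname{div}(byD\zeta).$$
The right side lies in $L^q+\operatorname{div}L^\infty$, with $q>d/2$. By Lax–Milgram and Stampacchia's $L^\infty$ estimate, it equals $y_0-\operatorname{div}(bDy_0)$ for some $y_0\in H^1\cap L^\infty$.

For small $t\ne0$ put $u=t(\zeta y-y_0)\neq0$ and $m=1-u$. Then $u-\operatorname{div}(bDu)=0$, and the left side of (1.2) equals
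$$\int\Big[(\eta-1)^2+\frac b2\Big(1+\frac m\eta\Big)|Dv|^2\Big]-\int(uv+bDu\cdot Dv).$$
The last integral vanishes, so (1.2) holds. ∎
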